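\documentclass[a4paper,10pt,twocolumn,aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Negativity for blocks in AKLT models on graphs,\\ and a characterization of valence bond solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entanglement between blocks of spins in valence bond solid (VBS) states, with arbitrary spins on an arbitrary finite graph. Blocks that share no valence bond are shown to be in a separable state, whatever their number, size and shape. This proves a conjecture of Santos and Korepin for the spin-$S$ chain and extends it to every dimension. For two blocks that share $M$ valence bonds, the logarithmic negativity and the distillable entanglement both lie between $cM$ and $M$, where $c>0$ depends only on the largest spin. Our main result is a converse. On any graph with no cycle shorter than six, including the chain and the honeycomb and diamond lattices, a spin singlet in which all non-touching blocks have zero negativity must be a VBS state. No Hamiltonian, lattice symmetry or tensor network form is assumed. We also show that this converse is false on the square lattice.
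\end{abstract}

\maketitle

Two blocks of spins inside a many-body ground state are generally in a mixed state, and their correlations may be classical or quantum. A standard way to tell these apart is the partial transpose $\rho_{AB}^{T_A}$ of their density matrix, which is positive for every separable state \cite{Peres}. Its failure to be positive is measured by the negativity and the logarithmic negativity \cite{VW},
\begin{equation}
\mathcal N=\tfrac12\big(\|\rho_{AB}^{T_A}\|_1-1\big),\qquad E_{\mathcal N}=\log_2\|\rho_{AB}^{T_A}\|_1 .
\end{equation}
The distillable entanglement $E_D$ is the number of Bell pairs per copy that can be extracted by local operations and classical communication. It obeys $E_D\le E_{\mathcal N}$ \cite{VW}. Zero negativity is a weaker property than separability \cite{HHH}.

Santos, Korepin and Bose \cite{SKB} proved that two intervals of the spin-1 AKLT chain \cite{AKLT} have zero negativity as soon as they do not touch. Santos and Korepin \cite{SK} checked this for spins $S=1,2,3$ and left two questions. They conjectured that it holds for every $S$, and they suggested that it characterizes VBS states.

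Recently Ferydouni, Jackson and Scalet \cite{FJS} proved that blocks in a normal matrix product state become separable beyond a finite, model-dependent distance. For the spin-1 AKLT chain they showed that one intervening site is enough (see also \cite{Andolsi}). In the other direction, they proved that separability across every gap of $L$ sites forces a chain with local dimension $d$ to be a matrix product state of bond dimension at most $d^L$. Their separability distance for gapped states in higher dimensions depends on the blocks. Separability of disconnected regions on general graphs is known for Rokhsar--Kivelson dimer states \cite{PBW}.

In this paper we answer both questions of \cite{SK}, and we do so beyond one dimension. Theorem~\ref{thm:sep} gives separability for all spins and all graphs. Theorem~\ref{thm:contact} shows that the entanglement of touching blocks is proportional to their contact area. Theorem~\ref{thm:main}, the main result, determines every singlet with vanishing negativity on a graph without short cycles. For such singlets it identifies the wave function itself, where \cite{FJS} gives a bound on the bond dimension of a chain.

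\section*{AKLT model on a graph}

\subsection{Ground state}

Let $G$ be a finite simple graph with set of sites $V$. Site $u$ carries a spin $S_u=n_u/2$, and $\partial u$ is its set of neighbors. A \emph{block} is any set of sites. Two blocks are \emph{separated} if they are disjoint and no edge joins them. A set is \emph{independent} if it contains no edge.

Place $m_{uv}\ge0$ valence bonds on each edge $uv$, with
\begin{equation}\label{sumrule}
\sum_{v\in\partial u}m_{uv}=n_u\qquad\text{for every }u .
\end{equation}
In terms of Schwinger bosons, the corresponding VBS state is \cite{AAH,KK}
\begin{equation}\label{boson}
|{\rm VBS}\rangle\propto\prod_{uv}\big(a_u^\dagger b_v^\dagger-b_u^\dagger a_v^\dagger\big)^{m_{uv}}|{\rm vac}\rangle .
\end{equation}
It is the unique ground state \cite{KK} of
\begin{equation}
H=\sum_{uv}\ \sum_{J>S_u+S_v-m_{uv}}P_J(u,v),
\end{equation}
where $P_J(u,v)$ projects two spins on total spin $J$. The open chain with spin-$1/2$ ends and the ring treated in \cite{SKB} have all $m_{uv}=1$. The chains of \cite{SK} have all $m_{uv}=S$.

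\subsection{Polynomial representation}

We use the polynomial description of spin states \cite{AAH,KLT}. The vector $(a^\dagger)^{n-k}(b^\dagger)^k|{\rm vac}\rangle$ is written as $z^k$. A state of spin $n/2$ is then a polynomial of degree at most $n$, and
\begin{equation}
S^+=\frac{d}{dz},\quad S^z=\frac n2-z\frac{d}{dz},\quad \|z^k\|^2=k!\,(n-k)! .
\end{equation}
The fully polarized states $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ are proportional to $1$ and $z^n$. Thus setting $z=0$ amounts to applying $\langle{\uparrow}|$, and taking the coefficient of $z^n$ amounts to applying $\langle{\downarrow}|$.

A state of the graph is a polynomial $\psi$ of degree at most $n_u$ in each $z_u$. We write $z_X$ for the variables of a block $X$, and $z_X=w$ means that all of them are set equal to $w$. A singlet is annihilated by the total $S^z$ and $S^+$. It is therefore \emph{homogeneous}, of degree $\frac12\sum_un_u$, and \emph{shift invariant}, that is, unchanged when the same number is added to all variables. We will often use the fact that a nonzero shift invariant polynomial stays nonzero when one variable is set to zero. The state (\ref{boson}) becomes
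\begin{equation}\label{vbs}
\psi_{\rm VBS}\propto\prod_{uv}(z_u-z_v)^{m_{uv}} .
\end{equation}

The scalar product at one site is $\int\bar f g\,d\mu_n$, with
\begin{equation}\label{measure}
d\mu_n(z)=\frac{(n+1)!}{\pi}\,\frac{d^2z}{(1+|z|^2)^{n+2}},
\end{equation}
as one checks on monomials. This is the resolution of the identity by spin coherent states. For a normalized state $\psi$ and a block $X$ with complement $C$, it gives
\begin{equation}\label{rho}
\rho_X=\int|\psi(\cdot,z_C)\rangle\langle\psi(\cdot,z_C)|\prod_{c\in C}d\mu_{n_c}(z_c).
\end{equation}
Here $\psi(\cdot,z_C)$ is the state of $X$ obtained by giving numerical values to the variables of $C$.

\section*{Negativity for blocks in the VBS state}

\subsection{Blocks with no common bond}

Once $z_C$ is fixed in (\ref{vbs}), a bond with an end in $C$ depends on at most one of the remaining variables. Only the bonds inside $X$ can entangle the vectors in (\ref{rho}). This leads to the first result.

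\begin{theorem}\label{thm:sep}
Let $A_1,\dots,A_k$, with $k\ge2$, be disjoint nonempty blocks in a VBS state on any graph, and let $X$ be their union.

(i) If no valence bond joins two different blocks, then $\rho_X$ is a mixture of product vectors $f_1(z_{A_1})\cdots f_k(z_{A_k})$. In particular all negativities vanish.

(ii) If every division of the blocks into two groups is crossed by a valence bond, then $\rho_X$ is genuinely $k$-partite entangled. That is, it is not a mixture of vectors each of which factorizes across some division.
\end{theorem}

\begin{proof}
(i) For fixed $z_C$, each factor of (\ref{vbs}) involves the variables of at most one block. Every vector in (\ref{rho}) is therefore a product.

(ii) Let $uv$ be a valence bond inside $X$. All vectors in (\ref{rho}) are divisible by $z_u-z_v$, and hence so are all vectors in the range of $\rho_X$. This irreducible polynomial cannot divide a nonzero product $fg$ in which $f$ is free of $z_v$ and $g$ is free of $z_u$. So the range contains no nonzero vector that factorizes across a division.
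\end{proof}

For a chain or a ring with $m_{uv}=S$, part (i) proves the conjecture of \cite{SK}. That case could also be deduced from the entanglement breaking property of the highest weight Clebsch--Gordan channel \cite{BCLY}. The proof above is unchanged if (\ref{vbs}) is multiplied by polynomials in single variables, so it also covers open boundaries whose free edge spins are in a product state.

\subsection{Blocks in contact}

Let $A$ and $B$ be disjoint blocks, and let
\begin{equation}
M=\sum_{u\in A,\,v\in B}m_{uv}
\end{equation}
be the number of valence bonds between them. For $M>0$ the negativity is nonzero by a theorem of Johnston \cite{Johnston}. In our notation it says that every two-site state supported on multiples of $z_u-z_v$ has a non-positive partial transpose. To obtain a bound proportional to $M$ we distill Bell pairs bond by bond, using a two-copy parity test of the kind introduced in \cite{BDSW}.

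Consider an edge $uv$ with $m=m_{uv}\ge1$, and write the normalized VBS state as $\psi=(z_u-z_v)^mF$. At each of the two sites let $|0\rangle$ and $|1\rangle$ be the unit vectors proportional to $1$ and $z^m$. Put $\psi_{ij}=\langle i|_u\langle j|_v\psi$. Then $\psi_{00}=0$, while $\psi_{01}$ and $\psi_{10}$ are both multiples of $F|_{z_u=z_v=0}$.

Take two copies of $\psi$. On the two copies of $u$, measure the projector on the span of $|01\rangle$ and $|10\rangle$, and do the same at $v$. If both tests succeed, the terms containing $\psi_{00}$ drop out. Since $\psi_{01}\otimes\psi_{10}=\psi_{10}\otimes\psi_{01}$, the result is
\begin{equation}\label{bell}
\big(|01\rangle_u|10\rangle_v+|10\rangle_u|01\rangle_v\big)\otimes\psi_{01}\otimes\psi_{10}.
\end{equation}
This is an exact Bell pair, decoupled from all other spins. It appears with probability $2\|\psi_{01}\|^2\|\psi_{10}\|^2$.

\begin{theorem}\label{thm:contact}
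For every $S$ there is $c_S>0$ such that, in any VBS state with spins at most $S$, any two disjoint blocks satisfy
\begin{equation}\label{law}
c_SM\le E_D\le E_{\mathcal N}\le\!\sum_{u\in A,\,v\in B}\!\log_2(m_{uv}+1)\le M .
\end{equation}
\end{theorem}

\begin{proof}
Expanding the bonds between $A$ and $B$ shows that each vector in (\ref{rho}) has Schmidt rank at most $r=\prod(m_{uv}+1)$. For a unit vector with Schmidt coefficients $s_i$, the partial transpose of its projector has trace norm $(\sum s_i)^2\le r$. Convexity of the norm gives the upper bound.

For the lower bound we first show that $\|\psi_{01}\|^2$ and $\|\psi_{10}\|^2$ are at least some $p_S>0$. By (\ref{rho}), $\rho_{uv}$ is a mixture of unit vectors
\begin{equation}\label{pair}
\phi=(z_u-z_v)^mf(z_u)g(z_v),
\end{equation}
where $f$ and $g$ are states of spins $S_u-m/2$ and $S_v-m/2$. The unit vectors of this form make up a compact set. Since $\rho_{uv}$ is rotation invariant,
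\begin{equation}\label{minimum}
\|\psi_{01}\|^2\ge\min_\phi\int_{SU(2)}\big|\langle0|_u\langle1|_v\,(R\otimes R)\,\phi\big|^2dR .
\end{equation}
A rotation $R$ leaves the bond operator in (\ref{boson}) unchanged and rotates $f$ and $g$ separately. The integrand is thus a positive constant times $|(Rf)(0)|^2\,|(Rg)(0)|^2$. Both factors are real analytic in $R$, and by irreducibility neither is identically zero. The integral is therefore positive. It is continuous in $\phi$, so the minimum is positive too. The same argument applies to $\psi_{10}$. Only finitely many triples $(S_u,S_v,m)$ occur for given $S$, which gives $p_S$.

Now choose edges carrying bonds between $A$ and $B$ one at a time, discarding after each choice all bonds that meet the chosen edge. Each step discards at most $4S$ bonds, so we obtain at least $M/4S$ edges with no common site. The tests leading to (\ref{bell}) act on different spins for different edges. They can all be performed on the same two copies, and the mean number of Bell pairs is at least $2p_S^2M/4S$. Repeating this on independent pairs of copies and using the law of large numbers gives (\ref{law}) with $c_S=p_S^2/4S$.
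\end{proof}

An explicit constant is available when the contact is shielded from the traced spins. Let $\mathcal F$ be a set of mutually separated edges between $A$ and $B$, each with $m_{uv}=1$ and with $\partial u\cup\partial v\subset A\cup B$. Measure all other sites of $A\cup B$ with the coherent state measurement (\ref{measure}), and exchange the outcomes. Each edge of $\mathcal F$ is left in a known pure state (\ref{pair}), proportional to $(a_u^\dagger b_v^\dagger-b_u^\dagger a_v^\dagger)|f\rangle|g\rangle$ with $f$ and $g$ normalized.

The state $f$ contains $n_u-1$ bosons. For any normalized combination $c^\dagger$ of $a_u^\dagger$ and $b_u^\dagger$ we therefore have
\begin{equation}
1\le\|c^\dagger f\|^2=1+\langle f|c^\dagger c|f\rangle\le n_u ,
\end{equation}
and similarly for $g$. The two unnormalized Schmidt coefficients thus lie between $1$ and $\sqrt{n_un_v}$, and the smaller Schmidt weight is at least $1/(1+n_un_v)$. Each pair can be converted with certainty to the state having exactly this weight \cite{Nielsen}, and then concentrated \cite{BBPS}. With $H_2$ the binary entropy,
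\begin{equation}
E_D\ge\sum_{uv\in\mathcal F}H_2\Big(\frac1{1+4S_uS_v}\Big).
\end{equation}
For the spin-$3/2$ honeycomb state, with a shielded interface crossing a row of $M$ parallel bonds, all the bonds can be put in $\mathcal F$. Since $H_2(1/10)>0.468$,
\begin{equation}
0.468\,M\le E_D\le E_{\mathcal N}\le M .
\end{equation}
For complementary blocks $E_D$ is the entanglement entropy, whose value per bond was studied in \cite{KKKKT}.

\section*{Singlets with vanishing negativity}

We now let $\psi$ be an arbitrary normalized singlet, and ask what the absence of entanglement between separated blocks implies.

A hypothesis weaker than zero negativity will be enough. A positive operator $\sigma$ is \emph{one-copy distillable} if $\langle\eta|\sigma^{T_A}|\eta\rangle<0$ for some $\eta$ of Schmidt rank at most two. Bell pairs can be distilled from any such state \cite{HHH}. Let $\mathcal U$ be the cone of positive operators that are not one-copy distillable. It contains every state of zero negativity, and it has three elementary properties.

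\begin{itemize}
\item It is closed.
\item It is preserved by $\sigma\mapsto(P\otimes Q)\sigma(P\otimes Q)^\dagger$, because local operators do not increase the Schmidt rank of $\eta$.
\item If $|\phi\rangle\langle\phi|\in\mathcal U$, then $\phi$ is a product. Otherwise $\eta=|12\rangle-|21\rangle$, in a Schmidt basis of $\phi$, gives the value $-2s_1s_2<0$.
\end{itemize}

\begin{lemma}\label{lem:filter}
(a) A nonzero rotation invariant $\sigma\in\mathcal U$ on two spins $j,j'$ annihilates neither $|{\uparrow\uparrow}\rangle$ nor $|{\downarrow\downarrow}\rangle$.

(b) Let $\psi$ be a singlet and let $A,B,C$ be a partition of $V$. If $\rho_{AB}\in\mathcal U$, then $\psi|_{z_C=0}=f(z_A)\,g(z_B)$ for some polynomials $f,g$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\in\mathcal U$ commutes with $Z=S_A^z+S_B^z$. Among the eigenspaces of $Z$ on which $\sigma$ is nonzero, take the one with the largest eigenvalue $\lambda$, and let $\sigma_\lambda$ be the part of $\sigma$ in it. The operator $e^{tZ}$ is a product of local operators, so
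\begin{equation}
\sigma_\lambda=\lim_{t\to\infty}e^{-2t\lambda}\,e^{tZ}\sigma\,e^{tZ}\in\mathcal U .
\end{equation}
The same holds for the smallest eigenvalue, with $t\to-\infty$. If one of these extreme parts has rank one, its range is spanned by a product vector.

(a) Here $\sigma=\sum_Jp_JP_J$. Let $J$ be the largest spin with $p_J>0$. The top part of $\sigma$ has rank one, and its range is spanned by the highest weight vector $(z-z')^{j+j'-J}$. This is a product only if $J=j+j'$. That multiplet contains $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$.

(b) Let $\psi_0=\psi|_{z_C=0}$, which we may assume is nonzero. The total magnetization is zero, so $Z$ is smallest exactly when all spins of $C$ point up. The bottom part of $\rho_{AB}$ is thus proportional to $|\psi_0\rangle\langle\psi_0|$.
\end{proof}

Under the stronger hypothesis of zero negativity, part (a) also follows from \cite{Johnston}, and for a single multiplet from \cite{BCLY}.

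\subsection{Open chain}

On an open chain, part (b) already settles the question. Suppose that for each interior site $i$, the two intervals to its left and right have zero negativity. Then $\psi|_{z_i=0}$ factorizes, and shift invariance gives
\begin{equation}
\psi=f(\dots,z_{i-1}-z_i)\;g(z_{i+1}-z_i,\dots).
\end{equation}
No irreducible factor of $\psi$ can contain variables from both sides of $i$. As this holds for all $i$, each factor involves at most two consecutive sites. Factors of a homogeneous shift invariant polynomial are again homogeneous and shift invariant, so each is proportional to some $z_i-z_{i+1}$. Hence $\psi$ has the form (\ref{vbs}). The bounds on its degrees in the single variables, together with its total degree, give (\ref{sumrule}).

Equation (\ref{sumrule}) has at most one solution on an open chain. In particular, among all singlets of a spin-1 chain with spin-$1/2$ ends, the AKLT state is the only one whose separated intervals all have zero negativity.

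\subsection{Graphs without short cycles}

Removing one site does not disconnect a ring or a lattice, so a different argument is needed. In the next three lemmas, $\psi$ is a singlet such that
\begin{equation}\label{hyp}
\rho_{AB}\in\mathcal U\quad\text{for all separated blocks }A,B .
\end{equation}
If $\ell$ is a linear functional on the states of a block $X$, then $\ell\psi$ is a polynomial in the variables outside $X$. Substituting values and extracting coefficients are examples of such functionals. The first lemma says that no measurement outcome on $X$ can forbid a separated spin from being fully polarized.

\begin{lemma}\label{lem:free}
Let $I$ be an independent set separated from a block $X$, which may be empty. Let $\ell$ be a functional on $X$ with $\ell\psi\ne0$. Then $(\ell\psi)|_{z_I=0}\ne0$. The coefficient of $\prod_{v\in I}z_v^{n_v}$ in $\ell\psi$ is also nonzero.
\end{lemma}

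\begin{proof}
It is enough to treat $I=\{v\}$. Indeed, we can then absorb $v$ into $X$, absorb the operation at $v$ into $\ell$, and go on to the next site of $I$.

Write $\ell=\langle\xi|$. Then $\ell\psi=0$ means $\xi\in\ker\rho_X$, and $(\ell\psi)|_{z_v=0}=0$ means that $\xi$ belongs to
\begin{equation}
K=\{\xi:\ \rho_{X\cup\{v\}}(\xi\otimes|{\uparrow}\rangle)=0\}.
\end{equation}
Clearly $K\supset\ker\rho_X$, and we must show equality. If it fails, the space $K'=K\cap{\rm ran}\,\rho_X$ is nonzero. Both density matrices are rotation invariant, and $|{\uparrow}\rangle$ is a highest weight vector, so $K'$ is invariant under $S^z_X$ and $S^+_X$.

Take an eigenvector $\xi_0\in K'$ of $S_X^z$ with the largest eigenvalue. It is annihilated by $S_X^+$, so it is the highest weight vector of an irreducible multiplet contained in ${\rm ran}\,\rho_X$. Let $P$ project on this multiplet, and put
\begin{equation}
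\sigma=(P\otimes1)\,\rho_{X\cup\{v\}}\,(P\otimes1).
\end{equation}
This is a rotation invariant operator on two irreducible spins, with trace ${\rm Tr}\,P\rho_X>0$. It lies in $\mathcal U$ by (\ref{hyp}), and it annihilates $\xi_0\otimes|{\uparrow}\rangle$. This contradicts Lemma~\ref{lem:filter}(a). The second claim follows in the same way, with $|{\downarrow}\rangle$, $S^-_X$ and lowest weights.
\end{proof}

For an independent set $I$, let $\bar I$ consist of $I$ and all its neighbors, and let $n_I=\sum_{v\in I}n_v$.

\begin{lemma}\label{lem:klein}
Every monomial of $\psi$ has degree at least $n_I$ in the variables of $\bar I$. Consequently $\psi$ is a sum of terms each containing at least $n_I$ factors $z_s-z_t$ with $s,t\in\bar I$.
\end{lemma}

\begin{proof}
Fix a monomial of $\psi$, and let $\delta$ be its degree in the variables of $\bar I$. Let $X=V\setminus\bar I$, and let $\ell$ extract the coefficient of the part of this monomial that involves $z_X$. Then $\ell\psi$ is nonzero and homogeneous of degree $\delta$. By Lemma~\ref{lem:free} it has a term divisible by $\prod_{v\in I}z_v^{n_v}$, so $\delta\ge n_I$. For the second claim, shift all variables by $-z_t$ for some $t\in\bar I$.
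\end{proof}

For a single spin $1/2$, this is the ground state condition of the Klein model \cite{Klein}, or of the Majumdar--Ghosh model on a ring \cite{MG}. Every superposition of nearest-neighbor valence bond patterns satisfies it. The remaining task is to exclude resonance between different patterns.

For each edge, \emph{define} $m_{uv}$ as the largest integer such that $(z_u-z_v)^{m_{uv}}$ divides $\psi$. Informally, this is the smallest number of bonds found on the edge. The next lemma shows that the other $n_u-m_{uv}$ bonds of $u$ always go to its other neighbors.

\begin{lemma}\label{lem:edge}
Suppose that $G$ has no cycle shorter than six. Let $uv$ be an edge and $C_u=\partial u\setminus\{v\}$. Then $z_u^{\,n_u-m_{uv}}$ divides $\psi|_{z_{C_u}=0}$.
\end{lemma}

\begin{proof}
Put $k=m_{uv}$, $n=\sum_{c\in C_u}n_c$ and $C_v=\partial v\setminus\{u\}$. Let $D$ be the set of neighbors of $C_u$ other than $u$. We have five layers,
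\begin{equation*}
D\ -\ C_u\ -\ \{u\}\ -\ \{v\}\ -\ C_v .
\end{equation*}
Since there are no cycles of length 3, 4 or 5, the layers are disjoint, each is independent, and only consecutive layers are joined by edges. Empty layers do not affect the argument. Introduce two new variables $y,w$ and set
\begin{equation}
\Psi=\psi|_{z_D=y,\ z_{C_u}=w}.
\end{equation}
This polynomial is shift invariant. It has degree at most $n$ in $w$ and at most $n_u$ in $z_u$.

\emph{Step 1: $(z_u-z_v)^{k+1}$ does not divide $\Psi$.} Let $\ell$ set $z_u=0$ and extract the coefficient of $z_v^k$. By the definition of $k$ and shift invariance, $\ell\psi\ne0$. The set $D$ is independent and separated from $\{u,v\}$, so $(\ell\psi)|_{z_D=0}\ne0$ by Lemma~\ref{lem:free}.

The terms of this polynomial come from monomials of $\psi$ that are free of $z_u$ and $z_D$. By Lemma~\ref{lem:klein} with $I=C_u$, they have degree at least $n$ in $z_{C_u}$. They therefore all depend on $z_{C_u}$ through the same factor $\prod_{c\in C_u}z_c^{n_c}$, and setting $z_{C_u}=w$ causes no cancellation. Hence $z_v^k$ has a nonzero coefficient in $\Psi|_{y=z_u=0}$, which proves the claim.

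\emph{Step 2: the leading term at $y=w$.} By Step 1 we can write
\begin{equation}
\Psi=(y-w)^\alpha(z_u-z_v)^k\,\Phi,
\end{equation}
where $\Phi$ is divisible by neither $y-w$ nor $z_u-z_v$. Its degrees satisfy
\begin{equation}\label{degrees}
\deg_w\Phi\le n-\alpha,\qquad \deg_{z_u}\Phi\le n_u-k .
\end{equation}
Any polynomial has a unique expansion in the products $(y-w)^i(w-z_u)^j(z_u-z_v)^l$, with coefficients free of $y$, $w$ and $z_u$. Lemma~\ref{lem:klein}, applied to $I=C_u$ and to $I=\{u\}$, shows that every term of $\Psi$ has $i+j\ge n$ and $j+l\ge n_u$. Thus every term of $\Phi$ has
\begin{equation}\label{orders}
i+j\ge n-\alpha,\qquad j+l\ge n_u-k .
\end{equation}

Substitute $z_v=z_u$ in $\Phi$. The result is nonzero, and by (\ref{orders}) it is divisible by $(w-z_u)^{n_u-k}$. The first bound in (\ref{degrees}) then gives $n_u-k\le n-\alpha$.

Substitute instead $y=w$ in $\Phi$. The result is nonzero and divisible by $(w-z_u)^{n-\alpha}$, hence by $(w-z_u)^{n_u-k}$. By the second bound in (\ref{degrees}), the quotient is free of $z_u$. By shift invariance it stays nonzero at $w=0$. The coefficient of $y^\alpha$ in $\Psi|_{w=0}$ is therefore
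\begin{equation}\label{L}
L=(z_u-z_v)^k\,z_u^{\,n_u-k}\,h,\qquad h\ne0,
\end{equation}
with $h$ free of $z_u$.

\emph{Step 3: factorization.} The polynomial $L$ is obtained from $\psi$ by a functional on $D\cup C_u$. The independent set $C_v$ is separated from this block, so Lemma~\ref{lem:free} gives $L|_{z_{C_v}=0}\ne0$.

Let $C=C_u\cup C_v$, $A=\{u,v\}$ and $B=V\setminus(A\cup C)$. The blocks $A$ and $B$ are separated, so Lemma~\ref{lem:filter}(b) gives
\begin{equation}\label{fg}
\psi|_{z_C=0}=f(z_u,z_v)\,g(z_B).
\end{equation}
In (\ref{fg}), set $z_D=y$ and extract the coefficient of $y^\alpha$. Since $D\subset B$, this only changes $g$, and we obtain
\begin{equation}
0\ne L|_{z_{C_v}=0}=f(z_u,z_v)\,\tilde g ,
\end{equation}
with $\tilde g$ free of $z_u$. Comparison with (\ref{L}) shows that $z_u^{n_u-k}$ divides $f$. It therefore divides $\psi|_{z_C=0}$.

\emph{Step 4: releasing $C_v$.} For $0\le j<n_u-k$, let $\ell_j$ set $z_{C_u}=0$ and extract the coefficient of $z_u^j$. Step 3 says that $(\ell_j\psi)|_{z_{C_v}=0}=0$. The set $C_v$ is separated from $C_u\cup\{u\}$, so Lemma~\ref{lem:free} forces $\ell_j\psi=0$. This is the assertion.
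\end{proof}

We can now prove the characterization.

\begin{theorem}\label{thm:main}
Let $G$ be a finite graph with no cycle shorter than six, with an arbitrary spin at each site. For a pure state $\psi$ of total spin zero, the following are equivalent.

(a) $\psi$ is a VBS state (\ref{boson}) on $G$.

(b) Every two separated blocks are in a separable state.

(c) Every two separated blocks have zero negativity.

(d) No two separated blocks are in a one-copy distillable state.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:sep} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is immediate. Assume (d), which is (\ref{hyp}). Fix a site $u$ and write
\begin{equation}
\psi=\chi\prod_{v\in\partial u}(z_u-z_v)^{m_{uv}},\qquad r=n_u-\sum_{v\in\partial u}m_{uv}.
\end{equation}
The polynomial $\chi$ is shift invariant and has degree at most $r$ in $z_u$. In particular $r\ge0$. We show that $r=0$.

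The set $\partial u$ is independent, so $\psi|_{z_{\partial u}=0}$ is nonzero by Lemma~\ref{lem:free}. It is divisible by $z_u^{n_u}$ by Lemma~\ref{lem:klein}. Hence
\begin{equation}\label{chi0}
\chi|_{z_{\partial u}=0}=z_u^r\,q,
\end{equation}
with $q\ne0$ and free of $z_u$. For each $v\in\partial u$, setting the other neighbors of $u$ to zero turns $\psi$ into
\begin{equation*}
z_u^{\,n_u-m_{uv}-r}\,(z_u-z_v)^{m_{uv}}\;\chi|_{z_{\partial u\setminus\{v\}}=0}.
\end{equation*}
By Lemma~\ref{lem:edge} the last factor is divisible by $z_u^r$. So is its derivative with respect to $z_v$.

Shift invariance gives
\begin{equation}
\frac{\partial\chi}{\partial z_u}=-\sum_{v\in\partial u}\frac{\partial\chi}{\partial z_v}-\sum_{s\notin\partial u\cup\{u\}}\frac{\partial\chi}{\partial z_s}.
\end{equation}
Evaluate this at $z_{\partial u}=0$. The first sum is divisible by $z_u^r$, as just shown, and so is the second, by (\ref{chi0}). If $r>0$, the left side equals $rz_u^{r-1}q$, which is not divisible by $z_u^r$. Therefore $r=0$.

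Thus (\ref{sumrule}) holds at every site. The factors $z_u-z_v$ of different edges are coprime, so $\prod_{uv}(z_u-z_v)^{m_{uv}}$ divides $\psi$. The quotient has degree zero in every variable, and so it is a constant.
\end{proof}

Lattice symmetry narrows the list to at most one state. Suppose that every site has spin $S$ and $\kappa$ neighbors, and that $\psi$ is invariant up to a phase under a group of graph symmetries acting transitively on the edges. If (c) holds, unique factorization makes all $m_{uv}$ equal to one integer $m$, and $2S=\kappa m$.

On a ring of at least six sites, the only translation invariant singlet with property (c) is therefore the spin-$S$ VBS state, and for half-odd-integer $S$ there is none. On a honeycomb torus with no cycle shorter than six and with the full lattice symmetry, the only symmetric spin-$3/2$ singlet with property (c) is the AKLT state. Every symmetric singlet of spins $1/2$ or of spins $1$ on that lattice has distillable entanglement between some pair of blocks that do not touch.

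\subsection{Square lattice}

Some condition on short cycles is necessary. Take four spins $1/2$ around a square, in the singlet
\begin{equation}\label{plaquette}
(z_1-z_2)(z_3-z_4)+(z_1-z_4)(z_3-z_2).
\end{equation}
No difference $z_i-z_j$ divides this polynomial, so it is not a VBS state. It is symmetric under $1\leftrightarrow3$ and under $2\leftrightarrow4$. Both $\rho_{13}$ and $\rho_{24}$ are therefore the normalized triplet projector. This state is separable, being the average of $|{\uparrow\uparrow}\rangle\langle{\uparrow\uparrow}|$ over rotations.

Now cover a square or cubic lattice by disjoint plaquettes, each in the state (\ref{plaquette}). Two separated blocks can both meet a plaquette only at two opposite corners. Their density matrix is a tensor product of separable states, so (b) holds although (a) does not.

The singlet condition cannot be dropped either, since every product state satisfies (b).

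\section*{Conclusions}

In a VBS state on any graph, the entanglement between blocks is controlled by the valence bonds that join them directly. With no such bond the state is separable. With $M$ bonds, the distillable entanglement and the logarithmic negativity are both of order $M$. Neither statement requires a spectral gap or decay of correlations.

On graphs with no cycle shorter than six, the vanishing negativity found in \cite{SKB} singles out the VBS states among all singlets. Every other singlet on such a graph, including every superposition of valence bond patterns that is not itself a single pattern, has distillable entanglement between two blocks that do not touch. The characterization suggested in \cite{SK} thus holds for singlets on chains, trees, and the honeycomb and diamond lattices, and it fails on the square and cubic lattices. We have not decided the case of graphs whose shortest cycle has length five, and we have not classified the additional states allowed on the square lattice.

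\end{document}
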